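\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}

\title[High powers of Hamilton cycles]{The codegree threshold for high powers of
Hamilton cycles in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hamilton $K_t$-cycle in a $k$-uniform hypergraph is a cyclic ordering of its
vertices in which any $t$ consecutive vertices span a complete hypergraph. We prove
that for every even $k\ge4$ the minimum codegree needed to force such a cycle in a
large hypergraph on $n$ vertices is
$\big(1-((k-2)(k-1)!+o(1))\frac{\log t}{t^{k-1}}\big)n$, where $o(1)\to0$ as
$t\to\infty$. For these $k$, this solves the hypergraph P\'osa--Seymour problem
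asymptotically for high powers. The threshold is the point at which the independent
sets of a random hypergraph shatter. For odd $k$ the same codegree suffices, and
the constant is best possible up to a factor of $k$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ is given by a vertex set $V(H)$ and a family of $k$-element
subsets of $V(H)$, its \emph{edges}. The \emph{minimum codegree} $\delta(H)$ is the
largest $d$ such that any $k-1$ vertices lie together in at least $d$ edges. A
\emph{clique} is a set of vertices all of whose $k$-subsets are edges, and a
\emph{$t$-clique} is a clique of size $t$.

For $t\ge k$, a \emph{Hamilton $K_t$-cycle} is a cyclic ordering of $V(H)$ in which
any $t$ consecutive vertices form a clique. For $t=k$ this is a tight Hamilton
cycle, and in general it is the $(t-k+1)$th power of one. Let $h_k(t)$ be the
infimum of all $\delta$ such that, for large $n$, every $k$-graph $H$ on $n$ vertices
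with $\delta(H)\ge\delta n$ has a Hamilton $K_t$-cycle.

The P\'osa--Seymour conjecture, proved for large graphs by Koml\'os, S\'ark\"ozy and
Szemer\'edi~\cite{KSS}, gives $h_2(t)=1-1/t$. R\"odl, Ruci\'nski and
Szemer\'edi~\cite{RRS} showed that $h_k(k)=1/2$. For the sparser cycles in which
consecutive edges share $\ell<k-1$ vertices, the asymptotic thresholds were found by
K\"uhn, Mycroft and Osthus~\cite{KMO}, completing work in~\cite{HS,KKMO}.

The denser cycles, with $t>k\ge3$, are much less well understood. Bedenknecht and
Reiher~\cite{BR} proved that $h_3(4)\le4/5$, and Bandyopadhyay, Lo and
Mycroft~\cite{BLM} improved this to $7/9$. In the next theorem the first inequality
is due to Pavez-Sign\'e, Sanhueza-Matamala and Stein~\cite{PSS}. The second follows
from a result of Lo and Zhao~\cite{LZ} on $k$-graphs with no $t$-clique.

\begin{theo}\label{known}
For every $k\ge3$ there is a constant $C_k$ such that for all $t>k$,
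\[
\frac1{\binom{t-1}{k-1}+\binom{t-2}{k-2}}\le 1-h_k(t)\le C_k\frac{\log t}{t^{k-1}}.
\]
\end{theo}

Lang and Sanhueza-Matamala~\cite{LS} extended the first inequality to blow-ups of
cycles, and remarked that they had no conjecture for the general behaviour of the
threshold. For the related problem of clique factors see~\cite{LM,DHLP}.

Our main result determines $1-h_k(t)$ asymptotically for every even $k\ge4$. All
logarithms are natural, and we put
\[
c_k:=(k-2)(k-1)!.
\]

\begin{theo}\label{main}
For all $k\ge3$ and $\eta>0$ there is $t_0$ such that for every $t\ge t_0$ the
following holds for all sufficiently large $n$. Every $k$-graph $H$ on $n$ vertices
with
\[
\delta(H)\ge\Big(1-(1-\eta)c_k\frac{\log t}{t^{k-1}}\Big)n
\]
has a Hamilton $K_t$-cycle.
\end{theo}

For even $k$ the constant $c_k$ cannot be increased, by Proposition~\ref{even}. This
gives the threshold.

\begin{theo}\label{sharp}
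For every even $k\ge4$, as $t\to\infty$,
\[
h_k(t)=1-(c_k+o(1))\frac{\log t}{t^{k-1}}.
\]
\end{theo}

For example, $h_4(t)=1-(12+o(1))t^{-3}\log t$. The transition is abrupt. Once the
constant exceeds $c_k$, the longest $K_t$-path may contain no more than $n/t$
vertices.

One might not expect a result like Theorem~\ref{sharp} to be within reach, since the
known bounds on the codegree which forces a single $t$-clique differ by a constant
factor in the term $t^{1-k}\log t$ (see~\cite{LZ}). The explanation is that our
extremal example does not work by excluding cliques. It is the complement of a
blown-up random $k$-graph whose independent sets have \emph{shattered} into small
families, and a $K_t$-path is trapped near the family in which it starts.
Theorem~\ref{main} says that no $k$-graph has an obstruction earlier than this.

For odd $k$ we do not determine the constant. Theorem~\ref{main} and
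Proposition~\ref{odd} place it between $c_k$ and $kc_k$.

\section{Extremal examples and outline of the proof of Theorem~\ref{main}}

Both examples start from a blow-up of the kind used in~\cite{KMV,LZ}. Given a
$k$-graph $S$ on $[m]=\{1,\dots,m\}$, split $n$ vertices into classes
$V_1,\dots,V_m$ as equally as possible. Let $H(S)$ contain all $k$-sets except
\begin{itemize}
\item[(a)] those which meet $k$ classes whose indices form an edge of $S$, and
\item[(b)] those which meet no class in exactly one vertex.
\end{itemize}
For a set $Q$ of vertices, let $\pi(Q)$ be the set of indices of the classes which
meet $Q$. If $Q$ is a clique then $\pi(Q)$ is independent in $S$.

Fix $C>0$ and let $t\to\infty$. We take $m:=\lceil t^{k-1}\log t\rceil$, and include
each $k$-set in $S$ independently with probability $\eps:=Ct^{1-k}\log t$. Since
$\eps m\ge C\log^2t$, a Chernoff bound shows that with probability $1-o(1)$ every
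$(k-1)$-set lies in at most $(1+o(1))\eps m$ edges of $S$. A vertex which completes
a $(k-1)$-set $A$ to a set of type~(b) lies in a class meeting $A$, so there are at
most $k\lceil n/m\rceil=o(\eps n)$ such vertices. Hence, for $n$ large in terms of $t$,
\begin{equation}\label{degree}
\delta(H(S))\ge\big(1-(1+o(1))\eps\big)n.
\end{equation}

The next proof uses the overlap gap method of Gamarnik and Sudan~\cite{GS}. The
forbidden configuration is adapted from Wein's work~\cite{Wein} on algorithms for
independent sets. For shattering in random graphs see~\cite{CE}.

\begin{prop}\label{even}
Let $k\ge4$ be even and let $\eta>0$. If $t$ is large, and $n$ is large in terms of
$t$, then there is a $k$-graph $H$ on $n$ vertices with
$\delta(H)\ge(1-(1+\eta)c_kt^{1-k}\log t)n$ in which every $K_t$-path has at most
$n/t$ vertices.
\end{prop}

Here a $K_t$-path is a sequence of distinct vertices in which any $t$ consecutive
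vertices form a clique.

\begin{proof}
Take $C:=(1+\eta/2)c_k$. Choose $0<\kappa<1/8$ with
$(1+\eta/2)(1-2\kappa)^{k-1}\ge1+\eta/4$, and put $a:=\lfloor\kappa t\rfloor$ and
$q:=\lceil4k/(\kappa\eta)\rceil$. A \emph{chain of length $j$} is a sequence
$I_0,\dots,I_j$ of independent sets of $S$, each of size between $t-k^2$ and $t$,
such that each $I_i$ with $i\ge1$ has exactly $a$ \emph{new} elements, that is,
elements outside $I_0\cup\dots\cup I_{i-1}$.

The number of candidates for a chain of length $q$ is at most
\[
(m+1)^t\Big(\tbinom ma2^{qt}\Big)^q
=\exp\big(((k-1)t+(k-2)qa+o(t))\log t\big).
\]
For $i\ge1$, the set $I_i$ has at least $a\binom{t-k^2-a}{k-1}$ subsets of size $k$
with exactly one new element, and these subsets are different for different $i$. So a
candidate is a chain with probability at most
$\exp(-(1+\eta/4)(k-2)qa\log t)$. By the choice of $q$, the expected number of chains
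of length $q$ is $o(1)$. Fix $S$ which has none and satisfies~\eqref{degree}, and
let $H:=H(S)$.

By (b), a clique has fewer than $k$ vertices in each class. As $k$ is even, it also
has two or more vertices in fewer than $k/2$ classes. Thus $|\pi(Q)|\ge t-k^2$ for
every $t$-clique $Q$.

Let $Q_1,Q_2,\dots$ be the sets of $t$ consecutive vertices of a $K_t$-path $P$, in
order. Take a longest chain which starts with $\pi(Q_1)$, and let $W$ be its union.
Then $|W|\le qt$. The number $|\pi(Q_i)\sm W|$ is zero for $i=1$ and grows by at most
one when $i$ increases by one. It never equals $a$, since the chain cannot be
extended. So it is always less than $a$, and every $Q_i$ has at least
$t-k^2-a\ge t/2$ vertices in the classes indexed by $W$. It follows that $P$ has at
most $2qt\lceil n/m\rceil+t\le n/t$ vertices.
\end{proof}

\begin{prop}\label{odd}
Let $k\ge3$ be odd and let $\eta>0$. If $t$ is large, and $n$ is large in terms of
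$t$, then there is a $k$-graph $H$ on $n$ vertices with
$\delta(H)\ge(1-(1+\eta)kc_kt^{1-k}\log t)n$ in which some vertex lies in no
$t$-clique.
\end{prop}

\begin{proof}
Take $C:=(1+\eta/2)kc_k$ and $s:=t-k^2$. The expected number of independent $s$-sets
in $S$ is at most
\[
\tbinom ms e^{-\eps\binom sk}=\exp\big(-(\eta/2+o(1))(k-2)s\log t\big)=o(1).
\]
Fix $S$ which has none and satisfies~\eqref{degree}. Form $H(S)$ on $n-1$ vertices
and add a vertex $v$. Let $A\cup\{v\}$ be an edge unless the $(k-1)$-set $A$ meets no
class in exactly one vertex. The bound~\eqref{degree} persists, by the argument used
for sets of type~(b). If $Q\cup\{v\}$ is a $t$-clique then, as $k-1$ is even, the
argument in the previous proof gives $|\pi(Q)|\ge s$. This is impossible.
\end{proof}

The last construction can be applied to any $S$. So for odd $k$, a larger constant in
Theorem~\ref{main} would give independent sets beyond the shattering threshold in
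all $k$-graphs with codegrees as small as those of $S$. We know of no such result.

The proof of Theorem~\ref{main} follows the absorbing method of~\cite{RRS}. As
in~\cite{KMO}, it is divided into a diameter lemma, an absorbing path lemma and a
path cover lemma. The difficulty is that at our codegree a $t$-clique need not extend
at all, since its $(k-1)$-subsets may exclude each vertex about $\log t$ times over.
We therefore work only with cliques produced by a random greedy process, which is
run on a random sample of $H$ of bounded size. In Section~\ref{sec:greedy} we analyse
this process all the way to the shattering threshold.

We then have to connect two such cliques $X$ and $Z$, and by Proposition~\ref{even}
we cannot afford to lose a constant factor. In particular we cannot ask for vertices
compatible with both $X$ and $Z$. Instead, in Section~\ref{sec:cliques} we bring in
$Z$ one small block at a time. Before a block enters, the rest of the current clique
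is gradually replaced by fresh vertices compatible with that block. In this way no
vertex is constrained by many more than $t$ others. In
Sections~\ref{sec:diameter}--\ref{sec:cover} we deduce the three lemmas, and in
Section~\ref{sec:proof} we combine them.

\section{Definitions and two preliminary results}

We write $\alpha\ll\beta$ to mean that $\alpha>0$ is sufficiently small as a function
of $\beta$. Hierarchies of constants are chosen from right to left.

In this section $t\ge k$, and $H$ is any $k$-graph on a set $V$ of $n$ vertices. A
\emph{walk} is a sequence of vertices in which any $t$ consecutive terms form a
$t$-clique. From now on a \emph{path} means a $K_t$-path, that is, a walk with
distinct terms. Its \emph{ends} are the ordered sets formed by its first $t$ and its
last $t$ terms. Given ordered $t$-cliques $Q$ and $Q'$, a walk \emph{from $Q$ to $Q'$}
has the form $Qy_1\dots y_\ell Q'$ with $\ell\ge1$. We call the $y_i$ its
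\emph{inner terms}.

The first result uses the swapping idea of \cite[Proposition~3.1]{KMO}.

\begin{prop}\label{swap}
Let $s\ge1$, and let $K_0,\dots,K_s$ be cliques with $|K_{i-1}\cap K_i|>t$ for all
$i\in[s]$. Then there is a walk in $K_0\cup\dots\cup K_s$ from any ordered $t$-subset
of $K_0$ to any ordered $t$-subset of $K_s$.
\end{prop}

\begin{proof}
Write down orderings of $K_i$ one after another, each differing from the previous one
by at most one swap of adjacent terms. Equal terms are then at distance at least
$|K_i|-1\ge t$, so we obtain a walk. Thus there is a walk between any two ordered
$t$-subsets of $K_i$. Join such walks at ordered $t$-subsets of the sets
$K_{i-1}\cap K_i$.
\end{proof}

Two $t$-cliques are \emph{$\beta$-linked} if, however they are ordered, there is some
$\ell\le1/\beta$ for which at least $\beta n^\ell$ walks from the first to the second
have exactly $\ell$ inner terms. This relation is symmetric, and it is preserved when
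$\beta$ decreases.

Let $x$ be a sequence of distinct vertices. We call $x$ \emph{$\beta$-faithful} if
two $t$-cliques are $\beta$-linked whenever they are joined, in all orderings, by
walks which use only terms of $x$. Most sequences are faithful, because they extend
to many blow-ups. (Blow-ups of small samples are also the basis of~\cite{LS}.)

We use the following standard form of the blow-up argument of Erd\H os~\cite{Er}. Let
$\mathcal S\subseteq V^N$ have size $\sigma n^N$, and let $y_u^i$, for $u\in[N]$ and
$0\le i\le L$, be independent uniformly random vertices. Applying Jensen's inequality
to one coordinate at a time gives
\begin{equation}\label{box}
\Prob\big((y_1^{i_1},\dots,y_N^{i_N})\in\mathcal S
\text{ for all }i_1,\dots,i_N\big)\ge\sigma^{(L+1)^N}.
\end{equation}

\begin{lemma}\label{faithful}
Suppose that $\beta\ll\delta,1/N,1/t$. Then at most $\delta n^N$ sequences of $N$
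distinct vertices fail to be $\beta$-faithful.
\end{lemma}

\begin{proof}
The \emph{type} of $x$ is the $k$-graph on $[N]$ formed by those sets of indices
which $x$ maps to edges. There are at most $2^{N^k}$ types. So there is $L=L(N,t)$
such that, whenever $x$ contains a walk from $Q$ to $Q'$, it contains one with at most
$L$ inner terms. Put $\sigma:=2^{-N^k}\delta$, and let
$\beta\le\min\{1/L,\sigma^{(L+1)^N}\}$.

If the lemma fails, there is a set $\mathcal S$ of at least $\sigma n^N$ sequences
which have the same type and are not $\beta$-faithful. By~\eqref{box}, some
$x\in\mathcal S$ is the row $y^0$ of at least $\beta n^{NL}$ arrays $(y^i_u)$ all of
whose transversals lie in $\mathcal S$. Consider a walk
$Qx_{u_1}\dots x_{u_\ell}Q'$ in $x$ with $\ell\le L$. For each of these arrays,
$Qy^1_{u_1}\dots y^\ell_{u_\ell}Q'$ is also a walk. Indeed, any $t$ consecutive terms
have distinct indices, and so lie in a transversal, which has the same type as $x$.
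This gives at least $\beta n^\ell$ walks. So $x$ is $\beta$-faithful, a contradiction.
\end{proof}

\section{A greedy process for $k$-graphs}\label{sec:greedy}

\subsection{The process}
Let $\Gamma$ be a $k$-graph with a linearly ordered vertex set. For a vertex $v$, let
$L(v)$ be the family of all $(k-1)$-sets $T$ such that $\max T<v$ and $T\cup\{v\}$ is
an edge.

The \emph{$p$-greedy process} starts with $I=\emptyset$ and with weights $w(v)=p$. It
considers the vertices in order. At step $x$, we say that $x$ \emph{threatens} $v$ if
some $T\in L(v)$ satisfies $\max T=x$ and $T\sm\{x\}\subseteq I$. Put
$a_x:=\min\{w(x),1/2\}$, and toss a coin which adds $x$ to $I$ with probability $a_x$.
For every $v$ threatened by $x$, replace $w(v)$ by $0$ if $x$ was added, and by
$w(v)/(1-a_x)$ if it was not. The final set $I$ is independent in $\Gamma$.

Processes of this kind were introduced for triangle-free graphs by Martinsson and
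Steiner~\cite{MS}, and extended to hypergraphs by Yu and Zhang~\cite{YZ}. Dhawan,
Methuku and Vo~\cite{DMV} reach the shattering threshold in uncrowded hypergraphs. We
need to allow short cycles, so we assume only degree conditions like those of Bennett
and Bohman~\cite{BB}.

\begin{lemma}\label{greedy}
Fix $k\ge3$ and $0<\gamma<1$, and put $\zeta:=N^{-\gamma}$. Let $p\ge1/N$ and
$\lambda\ge1$ satisfy $pe^{(1+\gamma)\lambda}\le\zeta$. Suppose that $\Gamma$ has at
most $N$ vertices, and that
\begin{itemize}
\item[(G1)] $|L(v)|p^{k-1}\le\lambda$ for every $v$;
\item[(G2)] for $2\le j\le k-1$, every $j$-set lies in at most $\zeta p^{j-k}$ edges;
\item[(G3)] $|L(u)\cap L(v)|p^{k-1}\le\zeta$ whenever $u\ne v$.
\end{itemize}
Then the $p$-greedy process satisfies $\Prob(A\subseteq I)\le(1+o(1))p^{|A|}$ for all
sets $A$ of at most $k$ vertices, and $\Prob(A\subseteq I)\ge(1-o(1))p^{|A|}$ if
$|A|\le2$. Here $o(1)\to0$ as $N\to\infty$, uniformly in $\Gamma$, $p$, $\lambda$
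and~$A$.
\end{lemma}

\subsection{Proof of Lemma~\ref{greedy}}
Put $\rho:=\sqrt\zeta$, $h:=\lceil\log^2N\rceil$ and $K:=(3kh)^k$. Note that
$\lambda\le\log N\le K$. Let $D(v)$ be the running sum of $a_x$ over the vertices $x$
which threaten $v$. For $u\neq v$, let $D(u,v)$ be the running sum over those which
threaten both $u$ and $v$.

The contribution of $x$ to these sums is known before its coin is tossed. If it would
make some $D(v)$ exceed $(1+\gamma/2)\lambda$, or some $D(u,v)$ exceed $\rho$, we
\emph{freeze} the process before step $x$, and change nothing afterwards. We study the
frozen process, and show that it is very unlikely to freeze. By induction on the
steps, all its weights satisfy
\[
w(v)\le p\exp\big(D(v)/(1-\zeta)\big)\le pe^{(1+\gamma)\lambda}\le\zeta.
\]
In particular $a_x=w(x)$ at every step which is reached. The weight $w(x)$ does not
change after step $x$.

\medskip\noindent\emph{Products of weights.}
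Let $z(v)$ equal $w(v)$ until the coin of $v$ is tossed, and equal the indicator of
$v\in I$ afterwards. A \emph{monomial on $A$} is a product which has one factor for
each $v\in A$, either $w(v)$ or $z(v)$. We claim that every monomial $\Pi$ on $A$
satisfies, at any fixed time,
\begin{equation}\label{monomial}
\Ex\,\Pi\le e^{\rho|A|^2}p^{|A|}.
\end{equation}
Consider a step $x$ which is carried out, and suppose that $x$ threatens $j$ vertices
of $A$. If $j=0$, the conditional expectation of $\Pi$ is unchanged. If $j\ge1$ and
$z(x)$ is a factor of $\Pi$, then $\Pi$ becomes zero. In the remaining case its
conditional expectation is multiplied by
\[
(1-a_x)^{1-j}\le\exp\big(j(j-1)a_x\big).
\]
Hence $\Pi\exp(-\sum D(u,v))$ is a supermartingale, where the sum is over ordered
pairs of distinct vertices of $A$. Since $D(u,v)\le\rho$ throughout,
\eqref{monomial} follows.

\medskip\noindent\emph{A moment bound.}
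We use the moment method for upper tails, as in~\cite{JOR}. Let $\mathcal F$ be a
multiset of non-empty sets of at most $2k$ vertices. At the end of the frozen process
put
\[
Y(\mathcal F):=\sum_{f\in\mathcal F}w(\max f)\prod_{y\in f\sm\{\max f\}}z(y).
\]
For a set $W$, let $\phi_W(f):=\zeta$ if $f\subseteq W$, and
$\phi_W(f):=p^{|f\sm W|}$ otherwise. We claim that
\begin{equation}\label{moment}
\text{if }\sum_{f\in\mathcal F}\phi_W(f)\le\mu\text{ whenever }|W|\le2kh,
\quad\text{then }\Ex\,Y(\mathcal F)^h\le2\mu^h.
\end{equation}
Indeed, consider the term of $Y(\mathcal F)^h$ indexed by $f_1,\dots,f_h$, and let
$W_i:=f_1\cup\dots\cup f_{i-1}$. If $f_i\subseteq W_i$, bound the product of the
factors coming from $f_i$ by $\zeta$. Otherwise keep the factors indexed by
$f_i\sm W_i$ and bound the others by $1$. The factors kept form a monomial on at most
$2kh$ vertices. By~\eqref{monomial}, the term has expectation at most
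$2\prod_i\phi_{W_i}(f_i)$. Summing over $f_h,\dots,f_1$ in turn gives~\eqref{moment}.

\medskip\noindent\emph{The process rarely freezes.}
For every vertex $v$ and every set $W$ with $|W|\le3kh$ we have
\begin{equation}\label{meet}
\sum_{T\in L(v),\ T\cap W\ne\emptyset}\phi_W(T)\le K\zeta.
\end{equation}
To see this, note that there are at most $K$ possibilities for $A=T\cap W$. If
$|A|=k-1$, then $A$ contributes at most $\zeta$ by the definition of $\phi_W$.
Otherwise it contributes at most $\zeta$ by (G2), applied to $A\cup\{v\}$.

If the process freezes because of $D(v)$, then $Y(L(v))>(1+\gamma/2)\lambda$. By (G1)
and~\eqref{meet}, we may apply~\eqref{moment} to $L(v)$ with $\mu=\lambda+K\zeta$. So
by Markov's inequality this event has probability at most $2(1+\gamma/4)^{-h}$.

If it freezes because of $D(u,v)$, then $Y(\mathcal F)>\rho$, where $\mathcal F$ has
a member $T\cup T'$ for each pair $(T,T')\in L(u)\times L(v)$ with $\max T=\max T'$.
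Given $W$ with $|W|\le2kh$, we bound $\sum\phi_W(T\cup T')$ in three parts.
\begin{itemize}
\item Pairs with $T=T'$ contribute at most $\zeta+K\zeta$, by (G3) and~\eqref{meet}.
\item If $T'\not\subseteq W\cup T$, then
$\phi_W(T\cup T')=p^{|T\sm W|}\phi_{W\cup T}(T')$. As $T'$ meets $T$, the second
factor sums over $T'$ to at most $K\zeta$. The first sums over $T$ to at most
$\lambda+K\zeta+K\le3K$. So these pairs contribute at most $3K^2\zeta$. By symmetry,
so do the pairs with $T\not\subseteq W\cup T'$.
\item In every other pair, $T$ meets $W$ and $\phi_W(T\cup T')=\phi_W(T)$. Given $T$
there are at most $K$ choices for $T'\subseteq W\cup T$. So these pairs contribute at
most $K^2\zeta$.
\end{itemize}
The total is at most $10K^2\zeta\le\rho/2$. By~\eqref{moment}, this second event has
probability at most $2\cdot2^{-h}$. Summing over all vertices and pairs, the process
freezes with probability at most $N^{-2k}=o(p^k)$.

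\medskip\noindent\emph{Conclusion.}
Let $|A|\le k$ and $\Pi:=\prod_{v\in A}z(v)$. For the original process,
$\Prob(A\subseteq I)$ differs from the final value of $\Ex\,\Pi$ by at most $N^{-2k}$.
So~\eqref{monomial} gives the upper bound. If $|A|=1$ then $\Pi$ is a martingale,
which gives the lower bound.

Finally let $A=\{u,v\}$ with $u<v$. The calculation for~\eqref{monomial} shows that
$\Ex\,\Pi$ can decrease only at step $u$, and only on the event that $u$ threatens
$v$. The decrease is at most the sum of $\Ex\prod_{y\in e}z(y)$ over the edges
$e\supseteq\{u,v\}$, evaluated just before step $u$. By (G2) and~\eqref{monomial},
this is at most $\zeta p^{2-k}\cdot2p^k=o(p^2)$. \qed

\section{Random cliques}\label{sec:cliques}

For the rest of the paper we fix $k\ge3$ and $0<\eta<1$, and choose
\[
1/n\ll1/t\ll\gamma\ll1/r\ll\eta,1/k,
\]
where $r$ is an integer. We put $\eps:=(1-\eta)c_kt^{1-k}\log t$, and let $H$ be a
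$k$-graph on a set $V$ of $n$ vertices with $\delta(H)\ge(1-\eps)n$. Unless stated
otherwise, $o(\cdot)$ and $O(\cdot)$ refer to $t\to\infty$ with $k,\eta,r,\gamma$
fixed, uniformly in $H$. Define
\[
b:=\frac t{r-2},\qquad M:=\lceil t^{k-1-\eta/6}\rceil,\qquad p:=\frac bM,\qquad
\lambda:=(1-\eta/2)(k-2)\log t.
\]

\subsection{The blocks}
Take disjoint \emph{blocks} of $M$ indices each. These are $B_{s,i}$ for $0\le s<r$
and $i\in[r-s]$, and $C_i$ for $i\in[r]$. Let $U$ be their union, and put $N:=|U|$
and $\zeta:=N^{-\gamma}$. Then $N=O(M)$, and
$pe^{(1+\gamma)\lambda}\le t^{-\eta/6}\le\zeta$.

Order $U$ block by block. First come $B_{0,1},\dots,B_{0,r}$, then $C_1,\dots,C_r$,
and then the other blocks $B_{s,i}$ in lexicographic order. Each block has at most $r$
earlier blocks as its \emph{parents}:
\begin{itemize}
\item the parents of $B_{0,i}$ are $B_{0,1},\dots,B_{0,i-1}$;
\item the parents of $C_i$ are $C_1,\dots,C_{i-1}$;
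\item for $s\ge1$, the parents of $B_{s,i}$ are $C_1,\dots,C_s$, together with
$B_{s,1},\dots,B_{s,i-1}$ and $B_{s-1,i+1},\dots,B_{s-1,r-s+1}$.
\end{itemize}
A family of blocks is \emph{closed} if, of any two members, the earlier is a parent of
the later. For $s\in[r]$ and $0\le i\le r-s$, the family
\[
\{C_1,\dots,C_{s-1}\}\cup\{B_{s,1},\dots,B_{s,i}\}\cup
\{B_{s-1,i+1},\dots,B_{s-1,r-s+1}\}
\]
is closed and has $r$ members. List these families in lexicographic order of $(s,i)$,
and append $\{C_1,\dots,C_r\}$. This proves the following statement.
\begin{itemize}
\item[$(*)$] There is a sequence of closed families of $r$ blocks, from
$\{B_{0,1},\dots,B_{0,r}\}$ to $\{C_1,\dots,C_r\}$, in which consecutive families
share $r-1$ blocks.
\end{itemize}
Write $U_X:=B_{0,1}\cup\dots\cup B_{0,r}$ and $U_Z:=C_1\cup\dots\cup C_r$.

\subsection{The experiment}
Choose a \emph{sample} $x=(x_u)_{u\in U}$ of independent uniformly random vertices of
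$H$. A $k$-set $e\subseteq U$ is a \emph{conflict} if the vertices $x_u$ with $u\in e$
are distinct and do not form an edge. The codegree condition says that, given all
terms of the sample except one which is indexed by an element of $e$, the set $e$ is
a conflict with probability at most $\eps$.

Let $\Gamma$ be the $k$-graph on $U$ formed by those conflicts $e$ which lie in the
union of the block containing $\max e$ and its parents. Define $L(v)$ with respect to
$\Gamma$. \emph{Discard} every index $v$ such that $|L(v)|p^{k-1}>\lambda$, or such
that $|L(u)\cap L(v)|p^{k-1}>\zeta$ for some $u<v$. Run the $p$-greedy process on the
subgraph $\Gamma'$ of $\Gamma$ induced by the remaining indices, and let $I$ be its
output. Put
\[
X:=\{x_u:u\in I\cap U_X\},\qquad Z:=\{x_u:u\in I\cap U_Z\}.
\]

The elements of $I$ in any closed family of blocks contain no conflict, so their
images form a clique. In particular $X$ and $Z$ are cliques.

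The cliques $X$ and $Z$ are \emph{independent} random variables. Indeed, if
$u\in U_X$ and $v\in U_Z$, then the members of $L(u)$ lie in $U_X$ and those of
$L(v)$ lie in $U_Z$, so $L(u)\cap L(v)=\emptyset$. Hence $X$ is determined by the
terms and coins indexed by $U_X$, and $Z$ by those indexed by $U_Z$. Also, since $X$
and $Z$ lie in the sample, every $t$-set $Q\subseteq V$ satisfies
\begin{equation}\label{spread}
\Prob(Q\subseteq X),\ \Prob(Q\subseteq Z)\le(N/n)^t.
\end{equation}

The experiment is \emph{successful} if the terms of $x$ are distinct and every block
contains at least $(1-\frac1{2r})b$ elements of $I$. In that case
$|X|,|Z|\ge(1+1/r)t$, and any $r-1$ blocks contain more than $t$ elements of $I$. So
by $(*)$ and Proposition~\ref{swap}, every ordered $t$-subset of $X$ is then joined to
every ordered $t$-subset of $Z$ by a walk which uses only terms of $x$.

\begin{lemma}\label{experiment}
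The experiment is successful with probability $1-o(1)$. Moreover, every vertex
$y\in V$ satisfies the following.
\begin{itemize}
\item[(1)] $\Prob(y\in X)\le(1+o(1))rb/n$.
\item[(2)] $\Prob(y\in X\text{ and the experiment is successful})\ge(1-o(1))rb/n$.
\item[(3)] With probability $1-o(1)$, there is a $t$-set $Q\subseteq X\sm\{y\}$ such
that $Q\cup\{y\}$ is a clique.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $u_0\in U_X$ and condition on $x_{u_0}=y$. All the estimates below are uniform in
$u_0$ and $y$, so they also hold without this conditioning.

Call the sample \emph{sparse} if every $(k-1)$-subset of $U$ lies in at most $\log t$
conflicts. Given the terms indexed by such a subset, the other indices apart from
$u_0$ complete it to a conflict independently, each with probability at most $\eps$.
Since $\eps N\le1$, the sample fails to be sparse with probability at most
$N^{k-1}/\lfloor\log t\rfloor!\le N^{-2k}$.

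If the sample is sparse and $2\le j\le k-1$, then a $j$-set lies in at most
$N^{k-1-j}\log t$ edges of $\Gamma$. As $Np=O(t)$, we have
\[
N^{k-1-j}p^{k-j}\log t=O(t^{k-3}p\log t)=O(t^{-1+\eta/6}\log t)\le\zeta.
\]
So (G2) holds. Conditions (G1) and (G3) hold in $\Gamma'$ by construction. Thus
Lemma~\ref{greedy} applies to $\Gamma'$ whenever the sample is sparse.

Next we show that each index $v$, including $u_0$, is discarded with probability
$o(1)$. To bound $|L(v)|$ we condition on $x_v$ as well. There are at most
$\binom{(r+1)M}{k-1}$ candidates for a member of $L(v)$. Each contains an index other
than $u_0$, and so lies in $L(v)$ with probability at most $\eps$. Hence
\[
\Ex\,|L(v)|p^{k-1}\le\eps\frac{((r+1)b)^{k-1}}{(k-1)!}\le(1-3\eta/4)(k-2)\log t.
\]
Disjoint candidates give independent events. Two distinct candidates both lie in
$L(v)$ with probability at most $\eps^2$, because their symmetric difference contains
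an index other than $u_0$, whose term we can reveal last. So $|L(v)|p^{k-1}$ has
variance at most
\[
p^{2k-2}\big(\eps N^{k-1}+k\eps^2N^{2k-3}\big)=O(p^{k-1}\log t+N^{-1}\log^2t)=o(1).
\]
By Chebyshev's inequality, it exceeds $\lambda$ with probability $o(1)$.

Now drop the conditioning on $x_v$, and let $u<v$. A given $(k-1)$-set lies in
$L(u)\cap L(v)$ with probability at most $\eps^2$, since one of $u$ and $v$ differs
from $u_0$ and its term can be revealed last. By Markov's inequality, the probability
that $|L(u)\cap L(v)|p^{k-1}>\zeta$ for some $u<v$ is at most
\[
N\eps^2(Np)^{k-1}/\zeta=O(t^{-\eta/6}\zeta^{-1}\log^2t)=o(1).
\]

So with probability $1-o(1)$ the sample is sparse, its terms are distinct, $u_0$ is
not discarded, and only $o(M)$ indices are discarded. Fix such a sample. By
Lemma~\ref{greedy}, $\Prob(u_0\in I)=(1+o(1))p$. By the same lemma, the number of
elements of $I$ in a given block has mean at least $(1-o(1))b$ and second moment at
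most $(1+o(1))b^2$. This holds both unconditionally and conditionally on $u_0\in I$,
as we only use sets $A$ with $|A|\le3\le k$. By Chebyshev's inequality, the experiment
is successful with probability $1-o(1)$ in both cases.

This proves the first assertion. It also shows that, given $x_{u_0}=y$, we have
$u_0\in I$ and success with probability at least $(1-o(1))p$. On the other hand
$\Prob(u_0\in I\mid x_{u_0}=y)\le(1+o(1))p+N^{-2k}$. Summing over the $rM$ choices of
$u_0$ gives (1) and (2). For (2) we use that in a successful experiment at most one
index is mapped to $y$.

For (3) we do not condition on $x_{u_0}$. Call a $(k-1)$-set $T\subseteq U_X$
\emph{bad} if $y$ and the terms indexed by $T$ are $k$ distinct vertices which do not
form an edge. Each $T$ is bad with probability at most $\eps$. Given a sparse sample,
$T\subseteq I$ with probability at most $2p^{k-1}$. So the expected number of bad
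subsets of $I$ is at most $2\eps(rb)^{k-1}+N^{k-1}N^{-2k}=O(\log t)$. With probability
$1-o(1)$ there are at most $\sqrt t$ of them, and $|X|\ge(1+1/r)t$. Remove from $X$
the vertex $y$ and one vertex arising from each bad set. Any $t$ of the remaining
vertices form a suitable $Q$.
\end{proof}

\section{Diameter Lemma}\label{sec:diameter}

We cannot hope to connect arbitrary cliques, so we use $Z$ to single out those which
we will connect. A $t$-clique $Q$ is \emph{$\beta$-good} if, with probability at least
$2/3$, we have $|Z|\ge t$ and $Q$ is $\beta$-linked to every $t$-subset of $Z$. A
clique is \emph{$\beta$-excellent} if it has at least $(1+1/r)t$ vertices and all its
$t$-subsets are $\beta$-good. Both properties are preserved when $\beta$ decreases.

\begin{lemma}\label{excellent}
Suppose that $1/n\ll\beta\ll\delta,1/N$. Then $X$ is $\beta$-excellent with
probability at least $3/4$. Moreover, all but at most $\delta n$ vertices $y$ satisfy
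\[
\Prob(y\in X\text{ and $X$ is $\beta$-excellent})\ge(1-o(1))rb/n,
\]
where the $o(1)$ term does not depend on $\beta$ or $\delta$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the event that $|X|,|Z|\ge(1+1/r)t$ and every $t$-subset of $X$
is $\beta$-linked to every $t$-subset of $Z$. It occurs whenever the experiment is
successful and the sample is $\beta$-faithful. As $X$ and $Z$ are independent, $X$ is
$\beta$-excellent whenever $\Prob(\mathcal L\mid X)\ge2/3$. So every event
$\mathcal E$ determined by $X$ satisfies
\begin{equation}\label{three}
\Prob(\mathcal E\text{ and $X$ is not $\beta$-excellent})
\le3\,\Prob(\mathcal E\sm\mathcal L).
\end{equation}

Let $\mathcal B$ be the event that the sample has distinct terms but is not
$\beta$-faithful. By Lemma~\ref{faithful} we may assume that
$\Prob(\mathcal B)\le\min\{\delta,1/20\}/N$. Taking $\mathcal E$ to be the certain
event and using Lemma~\ref{experiment} gives the first assertion.

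Since $|X|\le N$, all but at most $\delta n$ vertices $y$ satisfy
$\Prob(y\in X\text{ and }\mathcal B)\le1/n=o(rb/n)$. By
Lemma~\ref{experiment}(1) and~(2), the probability that $y\in X$ and the experiment
is unsuccessful is also $o(rb/n)$. Now apply~\eqref{three} to the event $y\in X$.
\end{proof}

\begin{lemma}[Diameter lemma]\label{diameter}
Suppose that $1/n\ll\beta'\ll\beta\le1/N$. Let $Q$ and $Q'$ be disjoint ordered
$\beta$-good $t$-cliques. Then there are at least $\beta'n$ paths from $Q$ to $Q'$
whose sets of inner vertices are pairwise disjoint and have size at most $3/\beta$.
\end{lemma}

\begin{proof}
With probability at least $1/3$, the set $Z$ contains a $t$-clique which is
$\beta$-linked to both $Q$ and $Q'$. By~\eqref{spread} there are at least
$n^t/(3N^t)$ such cliques $Q''$. Order each of them arbitrarily, and join the walks
from $Q$ to $Q''$ to the walks from $Q''$ to $Q'$. There are at most $\beta^{-2}$
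possible pairs of lengths. So for some $\ell\le2/\beta+t\le3/\beta$ we obtain at least
$\beta^4n^\ell/(3N^t)$ walks from $Q$ to $Q'$ with $\ell$ inner terms.

At most $(\ell+2t)^2n^{\ell-1}$ of these walks repeat a vertex. At most
$\ell^2\beta'n^\ell$ of them have an inner term in a given set of at most
$\ell\beta'n$ vertices. So the required paths can be chosen greedily.
\end{proof}

\section{Absorbing Path Lemma}\label{sec:absorb}

\begin{lemma}[Absorbing path lemma]\label{absorb}
Suppose that $1/n\ll\alpha\ll\beta_0\ll1/N$, and let $R\subseteq V$ have size at most
$2\alpha n$. Then $H-R$ contains a path $P_0$, with disjoint $\beta_0$-good ends and
at most $n/(2N^2)$ vertices, which has the following property. For every set $W$ of at
most $5\alpha n$ vertices outside $P_0$, there is a path with vertex set
$V(P_0)\cup W$ and the same ends as $P_0$.
\end{lemma}

\begin{proof}
Choose $\alpha\ll\mu\ll\sigma\ll\beta_0$. For $y\in V$, let $\mathcal Q_y$ be the
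family of $\beta_0$-good $t$-cliques $Q$ such that $y\notin Q$ and $Q\cup\{y\}$ is a
clique. An \emph{absorber for $y$} is a sequence of $2t$ distinct vertices outside
$R$ in which any $t$ consecutive terms form a member of $\mathcal Q_y$. Inserting $y$
in the middle of an absorber for $y$ gives a path with the same ends.

By Lemmas~\ref{experiment}(3) and~\ref{excellent}, $X$ contains a member of
$\mathcal Q_y$ with probability at least $1/2$. So $|\mathcal Q_y|\ge n^t/(2N^t)$
by~\eqref{spread}. Apply~\eqref{box} to the orderings of the members of
$\mathcal Q_y$, with $t$ columns and two rows. If all transversals of an array lie in
$\mathcal Q_y$, then its two rows, written one after the other, form an absorber
unless they repeat a vertex or meet $R$. Hence $y$ has at least $\sigma n^{2t}$
absorbers.

Select each sequence in $V^{2t}$ independently with probability $\mu n^{1-2t}$. By
Chernoff's and Markov's inequalities, there is an outcome in which
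\begin{itemize}
\item at most $2\mu n$ sequences are selected,
\item every vertex has at least $\sigma\mu n/2$ selected absorbers, and
\item at most $8t^2\mu^2n$ pairs of selected sequences intersect.
\end{itemize}
Delete both members of each intersecting pair, and every sequence which is not an
absorber for any vertex. The remaining sequences are disjoint paths with
$\beta_0$-good ends, and every vertex has at least $\sigma\mu n/4\ge5\alpha n$
absorbers among them.

Use Lemma~\ref{diameter} to join these paths one by one into a single path $P_0$
avoiding $R$. This is possible because at each step we need to avoid at most
$2\alpha n+2\mu n(2t+3/\beta_0)$ vertices, and $\alpha,\mu\ll\beta_0$. The same
estimate bounds the order of $P_0$. Given $W$, assign distinct absorbers to its
vertices, and insert each vertex in the middle of its absorber.
\end{proof}

\section{Path Cover Lemma}\label{sec:cover}

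A \emph{fractional matching} of a hypergraph gives non-negative weights to its edges
so that the edges containing any one vertex have total weight at most $1$. We use the
following form of the Frankl--R\"odl--Pippenger theorem, due to Kahn.

\begin{theo}[\cite{Kahn}]\label{kahn}
For all $D\ge2$ and $\alpha>0$ there is $\xi>0$ with the following property. Suppose
that a $D$-graph has a fractional matching of total weight $\nu$, in which the edges
containing any two given vertices have total weight at most $\xi$. Then it has a
matching of size at least $(1-\alpha)\nu$.
\end{theo}

\begin{lemma}[Path cover lemma]\label{cover}
Suppose that $1/n\ll1/D,\beta\ll\alpha\ll1/N$, and let $V'\subseteq V$ satisfy
$|V\sm V'|\le n/N^2$. Then $H[V']$ contains disjoint paths, each with $D$ vertices and
$\beta$-good ends, which cover all but at most $3\alpha n$ vertices of $V'$.
\end{lemma}

\begin{proof}
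We first find an almost perfect fractional matching of good cliques. Let $\mathcal E$
be the event that $X$ is $\beta$-excellent and $X\subseteq V'$. For $y\in V'$ put
$f(y):=\Prob(y\in X\text{ and }\mathcal E)$. The probability that the sample contains
both $y$ and a vertex outside $V'$ is at most $1/n$. So by Lemma~\ref{excellent}, all
but at most $\alpha n$ vertices $y\in V'$ satisfy
\[
f(y)\ge f_0:=\Big(1-\frac1{4r}\Big)\frac{rb}n.
\]
Let $g(y):=f_0/\max\{f_0,f(y)\}$. By Lemma~\ref{experiment}(1) we have
$1-\frac1{3r}\le g(y)\le1$.

If $\mathcal E$ occurs, then $g(X):=\sum_{y\in X}g(y)\ge t$. So the vector
$(tg(y)/g(X))_{y\in X}$ has entries in $[0,1]$ with sum $t$, and is therefore a convex
combination of indicator vectors of $t$-subsets of $X$. Thus there are weights
$\theta_X(Q)\in[0,1]$ on these subsets with $\sum_{Q\ni y}\theta_X(Q)=g(y)$ for all
$y\in X$. Put $\theta_X(Q):=0$ if $Q\not\subseteq X$ or $\mathcal E$ fails, and define
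\[
\omega(Q):=\Ex\,\theta_X(Q)/f_0.
\]
Then $\omega$ is supported on $\beta$-good $t$-cliques in $V'$. The total weight at
$y$ is $f(y)g(y)/f_0$. This is at most $1$, with equality for all but at most
$\alpha n$ vertices of $V'$. So the total weight $\Omega$ of $\omega$ satisfies
$t\Omega\ge|V'|-\alpha n\ge n/2$. By~\eqref{spread} we also have
$\omega(Q)\le N^tn^{1-t}$.

Next we turn $\omega$ into a fractional matching of paths. For a $(t-1)$-set $S$, let
$\omega(S):=\sum_{Q\supset S}\omega(Q)$. Choose a clique $Q$ with probability
$\omega(Q)/\Omega$, and order it at random as $y_1,\dots,y_t$. Extend this to a
sequence $y_1,\dots,y_D$ as follows. If the last $t-1$ terms form the set $S$, append
$z\notin S$ with probability $\omega(S\cup\{z\})/\omega(S)$. By induction, any $t$
consecutive terms have the same distribution as $y_1,\dots,y_t$. In particular they
form a $\beta$-good clique, and $\Prob(y_i=y)\le1/(t\Omega)$ for all $i$ and $y$.

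Reject the sequence if some $t-1$ consecutive terms form a set $S$ with
$\omega(S)<\alpha n^{2-t}/(4D)$. A given $S$ appears in a given position with
probability $\omega(S)/(t\Omega)\le2\omega(S)/n$. So the probability of rejection is
at most $\alpha/2$. In the rest of this proof, $O(\cdot)$ refers to $n\to\infty$ with
all other constants fixed. Every sequence which is not rejected has probability
$O(n^{-D})$, by the bounds on $\omega(Q)$ and $\omega(S)$. Hence those among them
which repeat a vertex have total probability $O(1/n)$. Reject these as well.

Give each remaining path a weight equal to $t\Omega/D$ times its probability, and add
up the weights of paths with the same vertex set. This is a fractional matching in a
$D$-graph on $V'$, of total weight at least $(1-\alpha)t\Omega/D$. The weight at any
pair of vertices is $O(1/n)$. By Theorem~\ref{kahn}, there are disjoint paths covering
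at least $(1-\alpha)^2t\Omega\ge|V'|-3\alpha n$ vertices.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We may assume that $\eta<1$. Let $H$, $t$ and $N$ be as in Section~\ref{sec:cliques},
and choose further constants with
\[
1/n\ll1/D\ll\beta'\ll\beta\ll\alpha\ll\beta_0\ll1/N.
\]
Form a set $R$ by including each vertex independently with probability $\alpha$. By
Lemma~\ref{diameter} and a Chernoff bound, we may fix an outcome in which
$|R|\le2\alpha n$ and the following holds. Any two disjoint ordered $\beta$-good
$t$-cliques are joined by at least $\alpha^{3/\beta}\beta'n/2$ paths whose sets of
inner vertices are pairwise disjoint, have size at most $3/\beta$, and lie in $R$.

Let $P_0$ be the path in $H-R$ given by Lemma~\ref{absorb}, and put
$V':=V\sm(R\cup V(P_0))$. Then $|V\sm V'|\le n/N^2$. So Lemma~\ref{cover} gives
disjoint paths $P_1,\dots,P_q$ in $H[V']$, where $q\le n/D$, which cover all but at
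most $3\alpha n$ vertices of $V'$. Each of $P_0,\dots,P_q$ has two disjoint
$\beta$-good ends.

For $i=0,\dots,q$ in turn, join the last end of $P_i$ to the first end of $P_{i+1}$,
where $P_{q+1}:=P_0$, by a path whose inner vertices are unused vertices of $R$. This
is always possible, since altogether we use at most
\[
3(q+1)/\beta<\alpha^{3/\beta}\beta'n/2
\]
vertices of $R$. We obtain a cyclic sequence of distinct vertices which has $P_0$ as a
segment, and in which any $t$ consecutive vertices form a clique.

The set $W$ of vertices which it misses has size at most $|R|+3\alpha n\le5\alpha n$.
By Lemma~\ref{absorb}, we can replace $P_0$ by a path on $V(P_0)\cup W$ with the same
ends. The result is a Hamilton $K_t$-cycle of $H$. \qed

\medskip
Theorem~\ref{sharp} follows from Theorem~\ref{main} and Proposition~\ref{even}.

\end{document}
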